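\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\dc}{\operatorname{dc}}
\newcommand{\di}{\operatorname{di}}
\newcommand{\rk}{\operatorname{r}}
\newcommand{\rrk}{\operatorname{\tilde{r}}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alge}{\mathcal{AE}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The inertia formula for free-abelian times free groups]{A short proof of the inertia formula for free-abelian times free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Ventura expressed the restricted degree of inertia of a subgroup of $\Z^m\times F_n$ in terms of that of its projection to $F_n$. We give a short proof of their formula, based on Marshall Hall's theorem. By a separate argument we prove their two conjectures: the formula also holds for the ordinary degree of inertia, and the two degrees coincide. We also simplify their computation of the degree of compression.
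\end{abstract}

\maketitle

\section{Introduction}

The least number of generators of a group $G$ is denoted by $\rk(G)$, and $\rrk(G)=\max\{0,\rk(G)-1\}$ is its reduced rank. Morphisms act on the right, and $g^h=h^{-1}gh$. The symbols $\le_{fg}$, $\le_{ff}$, $\le_{fi}$ and $\le_d$ indicate, in this order, a finitely generated subgroup, a free factor, a subgroup of finite index, and a subgroup of finite index $d$. The trivial group counts as cyclic, and $0/0=1$.

A subgroup $H\le_{fg}G$ is \emph{inert} if $\rk(H\cap K)\le\rk(K)$ for all $K\le G$, and \emph{compressed} if this holds for all $K$ containing $H$. Dicks and Ventura~\cite{DV} introduced these notions in order to strengthen the Bestvina--Handel bound~\cite{BH} on the rank of the subgroup fixed by an automorphism of the free group $F_n$. Jaikin-Zapirain~\cite{JZ} has since shown that they are equivalent in $F_n$. Roy and Ventura~\cite{RV} measured their failure by the following numbers.

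\begin{dfn}
The \emph{degree of inertia} $\di_G(H)$ of $H\le_{fg}G$ is the supremum of $\rrk(H\cap K)/\rrk(K)$ over the subgroups $K\le_{fg}G$ for which $H\cap K$ is finitely generated. The \emph{degree of compression} $\dc_G(H)$ is the same supremum over the subgroups $K\le_{fg}G$ containing $H$.
\end{dfn}

From now on $G=\Z^m\times F_n$. We write its elements as $t^au$, with $a\in\Z^m$ and $u\in F_n$, we let $\pi\colon G\to F_n$ be the projection, and we put $L_K=K\cap\Z^m$ for $K\le G$. For the groups $F_n$ and $G$, the variant of the degree of inertia introduced in~\cite[Definition~1.12]{RV} reads as follows. (Our references to~\cite{RV} use the arXiv numbering.)

\begin{dfn}
Let $N\le_{fg}F_n$ be non-cyclic and not contained in $[F_n,F_n]$. Call $M\le_{fg}F_n$ \emph{admissible} for $N$ if
$$
[N:N\cap M]=\infty\qquad\text{and}\qquad N\cap M\nleqslant[F_n,F_n].
$$
The \emph{restricted degree of inertia} $\di'_{F_n}(N)$ is the supremum of $\rrk(N\cap M)/\rrk(M)$ over the admissible $M$. For $H\le_{fg}G$ with $H\pi=N$, we define $\di'_G(H)$ as the supremum of $\rrk(H\cap K)/\rrk(K)$ over the subgroups $K\le_{fg}G$ such that $H\cap K$ is finitely generated and $K\pi$ is admissible.
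\end{dfn}

Our main purpose is to give a short proof of the following result, in Sections~\ref{free} and~\ref{restricted}.

\begin{thm}[Roy--Ventura, {\cite[Theorem~1.15]{RV}}]\label{main}
Let $H\le_{fg}G$, and suppose that $H\pi$ is non-cyclic and not contained in $[F_n,F_n]$.
\begin{itemize}
\item[(i)] If $[\Z^m:L_H]=\infty$, then $\di'_G(H)=\infty$.
\item[(ii)] If $[\Z^m:L_H]=l<\infty$, then $\di'_G(H)=l\di'_{F_n}(H\pi)$.
\end{itemize}
\end{thm}

The difficulty lies in the lower bound of~(ii). We keep the plan of Roy and Ventura, which is to pass from an admissible subgroup to a subgroup of large prime index, and then to adjoin $m$ free generators taken from $H\pi$. They carry it out on Stallings graphs, using a normalization of the basepoint, a graphical test for infinite index, an expansion procedure, a connectivity criterion for products of graphs, and a computation with block matrices. Part~(i) and the case $\di'_{F_n}(H\pi)=1$ each receive a further construction. Here the $m$ generators are the conjugates of one element by the powers of another, which Hall's theorem supplies, and a single family of subgroups covers all cases.

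The admissibility conditions were introduced in~\cite{RV} to make the proof work, and Conjectures~1.11 and~1.14 there predict that they can be dropped. We confirm both conjectures in Section~\ref{unrestricted}; we know of no earlier proof of either.

\begin{thm}\label{conjectures}
Let $H\le_{fg}G$, and suppose that $H\pi$ is non-cyclic.
\begin{itemize}
\item[(i)] We have $\di_G(H)=[\Z^m:L_H]\di_{F_n}(H\pi)$.
\item[(ii)] If $H\pi\nleqslant[F_n,F_n]$, then $\di'_{F_n}(H\pi)=\di_{F_n}(H\pi)$ and $\di'_G(H)=\di_G(H)$.
\end{itemize}
\end{thm}

The inequality $\le$ in~(i), and the case of infinite index, are in~\cite[Theorem~1.10]{RV}. We do not address the computability of $\di_{F_n}$; for a closely related invariant, it was established by Ivanov~\cite{Iv}.

Finally, Section~\ref{compression} treats the degree of compression. The first formula and the computability in the next statement are~\cite[Theorem~1.9]{RV}. The second formula replaces the search algorithm of~\cite[Proposition~3.3]{RV}.

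\begin{thm}\label{dc}
Let $H\le_{fg}G$ with $H\pi\ne1$. In the notation of Section~\ref{compression},
$$
\dc_G(H)=\frac{\rrk(H)}{\min_{J\in\alge(H\pi)}\{\rrk(J)+d(A,B,U_J)\}}\qquad\text{and}\qquad d(A,B,U_J)=\rk(\Z^m/\Lambda_J).
$$
From generators of $H$ one can compute $\dc_G(H)$ and a basis of a subgroup attaining it.
\end{thm}

The proof of Theorem~\ref{main} uses nothing from Sections~\ref{unrestricted} and~\ref{compression}, and none of our proofs relies on a result of~\cite{RV}.

\section{The free case}\label{free}

We need the following classical properties of a free group $F$ of finite rank; see~\cite{LS,St}.
\begin{itemize}
\item (Schreier) If $V\le_dF$, then $\rrk(V)=d\rrk(F)$.
\item (Howson) If $M,N\le_{fg}F$, then $N\cap M\le_{fg}F$.
\item (Kurosh) If $M\le_{ff}W\le F$ and $N\le F$, then $N\cap M\le_{ff}N\cap W$.
\item (M.~Hall~\cite{Ha}) If $M\le_{fg}F$, then $M\le_{ff}W$ for some $W\le_{fi}F$.
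\item (Hopf property) Every surjective endomorphism of $F$ is injective.
\end{itemize}

The first lemma combines Hall's theorem with a known property of free factors; compare~\cite[Proposition~3.13]{MVW} and~\cite{RoV}.

\begin{lemma}\label{hall}
For every $M\le_{fg}F_n$ there is $W\le_{fi}F_n$ such that $\langle M,w\rangle=M*\langle w\rangle$ for all $w\in W\setminus M$.
\end{lemma}

\begin{proof}
Take $M\le_{ff}W\le_{fi}F_n$ and $w\in W\setminus M$. By Kurosh's theorem, $M$ is a proper free factor of $\langle M,w\rangle$, which therefore has rank exactly $\rk(M)+1$. By the Hopf property, the natural epimorphism $M*\langle w\rangle\to\langle M,w\rangle$ is an isomorphism.
\end{proof}

In the rest of this section, $N\le_{fg}F_n$ is non-cyclic and not contained in $[F_n,F_n]$.

\begin{obs}\label{noncyclic}
We have $\di'_{F_n}(N)\ge1$, and the supremum defining it may be taken over the non-cyclic admissible subgroups.
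\end{obs}

\begin{proof}
Cyclic subgroups give the quotient $0/0=1$. Let $u_1,u_2$ be distinct members of a free basis of $N$, with $u_1\notin[F_n,F_n]$. The non-cyclic subgroup $\langle u_1,u_1^{u_2}\rangle\le N$ meets $\langle u_2\rangle$ trivially, so it is admissible, and it also gives the quotient $1$.
\end{proof}

\begin{prop}\label{key}
Let $M$ be admissible for $N$, and let $m\ge0$. For every sufficiently large prime $d$ there is an admissible subgroup $J$ which has a free basis containing $m$ elements $w_1,\dots,w_m$ of $N$, and which satisfies
$$
\rrk(J)=d\rrk(M)+m,\qquad \rrk(N\cap J)\ge d\rrk(N\cap M).
$$
\end{prop}

\begin{proof}
Choose $v\in N\cap M$ outside $[F_n,F_n]$, and a morphism $\chi\colon F_n\to\Z$ with $v\chi\ne0$. For a prime $d>|v\chi|$, put $M_d=\{u\in M\mid u\chi\in d\Z\}$. Since $v\chi$ generates $\Z/d\Z$, we have $M_d\le_dM$ and $N\cap M_d\le_dN\cap M$.

Let $W$ be given by Lemma~\ref{hall} for $M$. In $N$, the subgroup $N\cap W$ has finite index and $N\cap M$ has infinite index, so there is $w\in(N\cap W)\setminus M$. In $\langle M,w\rangle=M*\langle w\rangle$, the conjugates $M^{w^i}$, $i\in\Z$, generate their free product, and this meets $\langle w\rangle$ trivially. Put $w_i=v^{w^i}\in N\cap M^{w^i}$ and
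$$
J=\langle M_d,w_1,\dots,w_m\rangle=M_d*\langle w_1\rangle*\cdots*\langle w_m\rangle.
$$
Then $J$ is admissible, because $J\cap\langle w\rangle=1$ and $v^d\in(N\cap J)\setminus[F_n,F_n]$. By Kurosh's theorem $N\cap M_d\le_{ff}N\cap J$, so both rank statements follow from Schreier's formula.
\end{proof}

\section{Restricted degree of inertia in free-abelian times free groups}\label{restricted}

Let $K\le G$. For $u\in K\pi$, the set $u\phi_K=\{a\in\Z^m\mid t^au\in K\}$ is a coset of $L_K$, and $\phi_K\colon K\pi\to\Z^m/L_K$ is a morphism. Conversely, any $J\le F_n$, $L\le\Z^m$ and morphism $\phi\colon J\to\Z^m/L$ arise in this way from the subgroup
$$
K(J,L,\phi)=\{t^au\mid u\in J,\ a\in u\phi\}.
$$
Since $K\pi$ is free and $L_K$ is central, $K\simeq L_K\times K\pi$. Thus $K$ is finitely generated if and only if $K\pi$ is, and in that case abelianization shows that $\rk(K)=\rk(K\pi)+\rk(L_K)$. In particular,
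\begin{equation}\label{rank}
\rrk(K\pi)\le\rrk(K)\le\rrk(K\pi)+\rk(L_K),\qquad\text{with equality on the right if }K\pi\ne1.
\end{equation}

Fix $H\le_{fg}G$ and write $N=H\pi$. For $K\le_{fg}G$, consider the morphism
$$
\delta_K\colon N\cap K\pi\to\Z^m/(L_H+L_K),\qquad u\mapsto u\phi_H-u\phi_K.
$$
The following lemma is a coordinate-free form of the description of intersections due to Delgado and Ventura~\cite[Theorem~4.5]{DeV}.

\begin{lemma}\label{intersection}
If the image of $\delta_K$ has finite order $k$, then $H\cap K$ is finitely generated and
$$
k\rrk(N\cap K\pi)\le\rrk(H\cap K)\le k\rrk(N\cap K\pi)+\rk(L_K).
$$
\end{lemma}

\begin{proof}
An element $u\in N\cap K\pi$ belongs to $(H\cap K)\pi$ exactly when the cosets $u\phi_H$ and $u\phi_K$ meet, that is, when $u\delta_K=0$. Hence $(H\cap K)\pi\le_kN\cap K\pi$, and the latter group is finitely generated by Howson's theorem. Now apply Schreier's formula, and then~\eqref{rank} to $H\cap K$.
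\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\lambda=\di'_{F_n}(N)\ge1$.

\emph{The upper bound in (ii).} We may assume that $\lambda<\infty$. Let $K\le_{fg}G$ have admissible, hence non-trivial, projection. The image of $\delta_K$ has order at most $l$, so Lemma~\ref{intersection} and~\eqref{rank} give
\begin{equation}\label{upper}
\rrk(H\cap K)\le l\rrk(N\cap K\pi)+\rk(L_K)\le l\lambda\rrk(K\pi)+\rk(L_K)\le l\lambda\rrk(K).
\end{equation}

\emph{The lower bounds.} We show that
\begin{equation}\label{lower}
\di'_G(H)\ge k\lambda\qquad\text{whenever}\quad L_H\le L\le_k\Z^m.
\end{equation}
Taking $L=L_H$ then completes~(ii). Part~(i) follows as well, since an infinite finitely generated abelian group has arbitrarily large finite quotients.

Let $M$ be non-cyclic and admissible, and take $d$, $J$ and $w_1,\dots,w_m$ from Proposition~\ref{key}. Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. The $w_i$ lie in $N$ and are part of a free basis of $J$, so there is a morphism $\phi\colon J\to\Z^m/L$ with
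$$
w_i\phi=(w_i\phi_H-e_i)+L,\qquad i=1,\dots,m.
$$
Put $K=K(J,L,\phi)$. Then $w_i\delta_K=e_i+L$, so $\delta_K$ maps onto $\Z^m/L$. By Lemma~\ref{intersection}, $H\cap K$ is finitely generated. As $K\pi=J$ is admissible and $\rk(L)=m$, the same lemma and~\eqref{rank} yield
$$
\di'_G(H)\ge\frac{\rrk(H\cap K)}{\rrk(K)}\ge\frac{k\rrk(N\cap J)}{\rrk(J)+m}\ge\frac{kd\rrk(N\cap M)}{d\rrk(M)+2m}.
$$
Letting $d\to\infty$ gives $\di'_G(H)\ge k\rrk(N\cap M)/\rrk(M)$. By Observation~\ref{noncyclic}, taking the supremum over $M$ proves~\eqref{lower}.
\end{proof}

\section{Degree of inertia in free-abelian times free groups}\label{unrestricted}

Without admissibility, neither the element $v$ nor the element $w$ in the proof of Proposition~\ref{key} need exist. We use finite simple quotients instead, through the following classical fact.

\begin{thm}[Dickson~\cite{Di}; see {\cite[\S3.3]{DSV}}]\label{dickson}
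For a prime $p\ge7$, every proper subgroup of $\PSL_2(\Z/p\Z)$ with more than $60$ elements is metabelian.
\end{thm}

The first paragraph of the next proof is the standard derivation of a special case of strong approximation~\cite{MaVW}. Representations in $\PSL_2(\Z)$ are also used to construct chains of subgroups, in connection with inertia, in~\cite[\S9]{SR}.

\begin{lemma}\label{cover}
Let $M$ be a free group of finite rank, $D\le M$ a non-cyclic subgroup, and $E$ a finite abelian group. For arbitrarily large $d$ there are a subgroup $V\le_dM$ and a morphism $\phi\colon V\to E$ such that
\begin{itemize}
\item[(a)] $D=[D,D](D\cap V)$ and $D\cap V\le_dD$;
\item[(b)] $\phi$ maps $[D,D]\cap V$ onto $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Embed $M$ in $\PSL_2(\Z)$, and let $\theta_p\colon M\to\PSL_2(\Z/p\Z)$ be reduction modulo $p$. Each non-trivial element of $M$ survives under $\theta_p$ for all large $p$. A non-cyclic subgroup of $M$ is infinite and not metabelian. By Theorem~\ref{dickson}, it therefore maps onto $\PSL_2(\Z/p\Z)$ for all large primes $p$.

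Put $C=[D,D]$, and write $E=\prod_{i=1}^s\Z/q_i\Z$ with $s\ge1$. Choose successively large primes $p_i\equiv1\pmod{2q_i}$ such that the non-cyclic group $C\cap\bigcap_{j<i}\ker\theta_{p_j}$ maps onto $\PSL_2(\Z/p_i\Z)$. Then
$$
\theta=(\theta_{p_1},\dots,\theta_{p_s})\colon M\to Q=\prod_{i=1}^s\PSL_2(\Z/p_i\Z)
$$
satisfies $C\theta=Q$. The diagonal subgroup of the $i$-th factor is cyclic of order $(p_i-1)/2$, so we may regard $E$ as a subgroup of $Q$. Let $V$ be the preimage of $E$, and let $\phi$ be the restriction of $\theta$ to $V$. The index $d=|Q|/|E|$ is as large as we wish. From $C\theta=Q$ we get both~(b) and $CV=M$, and the latter implies~(a) because $C\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conjectures}]
Write $N=H\pi$. To compute $\di_{F_n}(N)$ it suffices to consider those $M\le_{fg}F_n$ for which $D=N\cap M$ is non-cyclic, since the others give the quotient $0$ or $1$, and $M=N$ gives $1$. Fix such an $M$.

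\emph{(i).} If $[\Z^m:L_H]=l<\infty$, then~\eqref{upper} holds with $\lambda=\di_{F_n}(N)$ whenever $K\pi\ne1$, while subgroups $K\le\Z^m$ give quotients at most $1$. This proves the upper bound.

Now let $L_H\le L\le_k\Z^m$. Apply Lemma~\ref{cover} with $E=\Z^m/L$, and put $K=K(V,L,\phi)$. Since $\phi_H$ vanishes on $[D,D]$, property~(b) shows that $\delta_K$ maps onto $E$. By Lemma~\ref{intersection} and property~(a),
$$
\di_G(H)\ge\frac{k\rrk(D\cap V)}{\rrk(V)+m}=\frac{kd\rrk(D)}{d\rrk(M)+m}.
$$
Letting $d\to\infty$ and varying $M$ gives $\di_G(H)\ge k\di_{F_n}(N)$. We conclude as after~\eqref{lower}.

\emph{(ii).} By~(i) and Theorem~\ref{main}, only the inequality $\di'_{F_n}(N)\ge\rrk(D)/\rrk(M)$ remains to be proved.

\emph{Step 1: we may assume that some morphism $\chi\colon M\to\Z$ satisfies $D\chi=\Z$.} Let $\gamma(M)\ge0$ be the greatest common divisor of all coordinates of all vectors in the image of $N\cap M$ in $M/[M,M]\simeq\Z^{\rk(M)}$. Thus $e$ divides $\gamma(M)$ if and only if $N\cap M\le M^e[M,M]$, where $M^e$ is generated by the $e$-th powers.

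Apply Lemma~\ref{cover} with $E=\Z/q\Z$. By~(a), replacing $M$ with $V$ does not change $\rrk(N\cap M)/\rrk(M)$. Put $e=\gamma(V)$, so that $D\cap V\le V^e[V,V]$. Then~(a) gives $D\le M^e[M,M]$, and~(b) gives $E=eE$. Hence $\gamma(V)$ divides $\gamma(M)$ and is coprime to $q$. A first replacement, with $q=2$, makes $\gamma(M)$ non-zero. A second one, with $q=\gamma(M)$, makes it equal to $1$. The Smith normal form now provides $\chi$.

\emph{Step 2: obtaining infinite index.} Put $\mu=\rrk(M)$ and $\nu=\rrk(D)$. Using Nielsen transformations, choose free bases $x,x_1,\dots,x_\mu$ of $M$ and $y,y_1,\dots,y_\nu$ of $D$ such that $x\chi=y\chi=1$ and all the other members lie in $\ker\chi$. Write $y=xg$, with $g\in\ker\chi$. The elements $x_i^{x^h}$, $h\in\Z$, generate $\ker\chi$. So we can fix $c\ge0$ such that, setting
$$
U_j=\langle x_i^{x^h}\mid 1\le i\le\mu,\ -c\le h\le c+j\rangle\qquad(j\ge0),
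$$
the subgroup $U_0$ contains $g,y_1,\dots,y_\nu$. Then $U_j^y=(U_j^x)^g\le U_{j+1}$, and by induction $y_i^{y^j}\in U_j$.

For $d\ge2$, put $U=U_{d-1}$. The group $D\cap\ker\chi$ is free on the elements $y_i^{y^j}$, $j\in\Z$. Its subgroup $N\cap U$ contains $d\nu$ of them, so it retracts onto the group which these generate. Therefore
$$
\rk(N\cap U)\ge d\nu,\qquad\rk(U)\le(d+2c)\mu.
$$
Also $[N:N\cap U]=\infty$, because $U\cap\langle y\rangle=1$.

\emph{Step 3: leaving the commutator subgroup.} If $N\cap U\nleqslant[F_n,F_n]$, put $J=U$. Otherwise, let $W$ be given by Lemma~\ref{hall} for $U$, and let $w\in W$ be a positive power of an element of $N\setminus[F_n,F_n]$. Then $w\notin[F_n,F_n]$, so $w\notin U$, and we put $J=U*\langle w^2\rangle$. This subgroup is admissible: it contains $w^2\in N\setminus[F_n,F_n]$ and, by normal forms in $U*\langle w\rangle$, it contains no non-trivial power of $y_1^w\in N$. In both cases $N\cap U\le_{ff}N\cap J$ and $\rk(J)\le\rk(U)+1$, so
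$$
\di'_{F_n}(N)\ge\frac{\rrk(N\cap J)}{\rrk(J)}\ge\frac{d\nu-1}{(d+2c)\mu}.
$$
The right-hand side tends to $\rrk(D)/\rrk(M)$ as $d\to\infty$.
\end{proof}

\section{Degree of compression in free-abelian times free groups}\label{compression}

Let $H\le_{fg}G$. If $H\pi=1$, then every $K\le_{fg}G$ containing $H$ has $\rk(K)\ge\rk(L_K)\ge\rk(H)$, so $\dc_G(H)=1$ is attained at $K=H$. Assume from now on that $H\pi\ne1$.

A \emph{basis} of $H$ is a generating set $t^{a_1}u_1,\dots,t^{a_r}u_r,t^{b_1},\dots,t^{b_s}$ in which the $u_i$ freely generate $H\pi$ and the $b_i$ form a basis of $L_H$. One can be computed from any finite generating set~\cite[Proposition~1.9]{DeV}. Let $A$ and $B$ be the matrices with rows $a_i$ and $b_i$, respectively.

Let $\alge(H\pi)$ be the set of subgroups $J$, with $H\pi\le J\le F_n$, such that no proper free factor of $J$ contains $H\pi$. By Takahasi's theorem~\cite{Ta}, in the form given in~\cite{MVW}, this is a finite set of finitely generated subgroups, free bases for them are computable, and every subgroup of $F_n$ containing $H\pi$ has one of them as a free factor.

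For $J\in\alge(H\pi)$ with free basis $v_1,\dots,v_p$, let $U_J$ be the $r\times p$ matrix whose $(i,j)$ entry is the exponent sum of $v_j$ in $u_i$. As in~\cite{RV}, let $d(A,B,U_J)$ be the least rank of a subgroup $L\le\Z^m$ such that
\begin{equation}\label{rows}
L\text{ contains the rows of }B\text{ and of }A-U_JC,\quad\text{for some }C\in M_{p\times m}(\Z).
\end{equation}
Finally, using column vectors, put
$$
\Lambda_J=\{z\in\Z^m\mid Bz=0,\ Az\in U_J\Z^p\}.
$$

\begin{proof}[Proof of Theorem~\ref{dc}]
The first formula is obtained as in~\cite{RV}. Given $H\le K\le_{fg}G$, take $J\in\alge(H\pi)$ with $J\le_{ff}K\pi$. The subgroup $K\cap J\pi^{-1}$ contains $H$ and has rank at most $\rk(K)$, so we need only consider subgroups $K=K(J,L,\phi)$ with $J\in\alge(H\pi)$. Write $v_j\phi=c_j+L$, and let $C$ have rows $c_j$. Then $H\le K$ exactly when $L$ and $C$ satisfy~\eqref{rows}. Since $\rrk(K)=\rrk(J)+\rk(L)$, the formula follows.

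For the second formula, we may take $L$ in~\eqref{rows} to be a direct summand of $\Z^m$, since it has finite index in one. The direct summands of rank $m-k$ are the subgroups $L=\{a\mid aX=0\}$, where the columns of the $m\times k$ matrix $X$ are part of a basis of $\Z^m$. For such an $L$, condition~\eqref{rows} says that $BX=0$ and $AX=U_J(CX)$. As $X$ has an integral left inverse, $CX$ ranges over all integral $p\times k$ matrices. Hence~\eqref{rows} holds if and only if the columns of $X$ lie in $\Lambda_J$.

It follows that $m-d(A,B,U_J)$ is the largest rank $k$ of a direct summand of $\Z^m$ contained in $\Lambda_J$. Any such summand gives $\rk(\Z^m/\Lambda_J)\le m-k$. Equality is reached by the summand corresponding to the invariant factors equal to $1$ in the Smith normal form of $\Lambda_J\le\Z^m$. This proves the second formula.

For each $J$, integral linear algebra computes $\Lambda_J$, an optimal $X$, and the corresponding $L$ and $C$. For a minimizing $J$, the elements $t^{c_j}v_j$ together with a basis of $L$ form a basis of a subgroup attaining $\dc_G(H)$.
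\end{proof}

\end{document}
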